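\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Super-Ricci flows and dimensional gradient, transport and coupling estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gradient, transport and coupling estimates which characterize super-Ricci flows of metric measure spaces self-improve to estimates involving the essential dimension $n$. We obtain a Stam inequality for the heat flow, transport estimates under a constraint on mutual information, and couplings of Brownian motions with bounded correlation whose distance is dominated by a Bessel process. No curvature-dimension condition on the flow and no differentiability in time is assumed. In particular these flows are $H_n$-concentrated metric flows in the sense of Bamler, with the optimal constant $H_n=(n-1)\pi^2/2+4$.
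\end{abstract}

\section{Introduction and statement of the main results}

Nonnegative Ricci curvature can be read off from the heat flow in three ways. Gradients decrease, the dual flow contracts Kantorovich distances, and two Brownian motions can be coupled so that they never move apart. For metric measure spaces satisfying the Riemannian curvature-dimension condition RCD this is the content of \cite{agsbe,savare,sturmcoup}.

The time-dependent counterpart is Sturm's notion of a super-Ricci flow $(X,d_t,m_t)_{t\in I}$, which extends the inequality $\mathrm{Ric}_t\geq-\frac12\partial_tg_t$ to nonsmooth spaces \cite{sturm}. Kopfer and Sturm \cite{ks1} constructed the heat flow $P_{t,s}$ and its dual $\hat P_{t,s}$ on families of RCD$(K,N)$-spaces with Lipschitz dependence on time. They proved that the super-Ricci flow property is equivalent to each of
\begin{equation}\label{L2}
\Gamma_t(P_{t,s}w)\leq P_{t,s}\Gamma_s(w),\qquad
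W_{2,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\leq W_{2,t}(\mu,\nu).
\end{equation}
Kopfer \cite{kopfer} assumed in addition that $t\mapsto\log d_t(x,y)$ is $\mathcal C^1$, with a derivative that has a limit as $y\to x$, continuous in $t$. Her main theorem then upgrades \eqref{L2} to
\begin{equation}\label{old}
\begin{gathered}
\Gamma_t(P_{t,s}w)^\alpha\leq P_{t,s}(\Gamma_s(w)^\alpha),\qquad
W_{p,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\leq W_{p,t}(\mu,\nu),\\
d_s(B^1_s,B^2_s)\leq d_t(x,y),
\end{gathered}
\end{equation}
for $\alpha\in[1/2,1]$, $p\in[1,\infty]$, and suitably coupled backward Brownian motions terminating in $x$ and $y$ at time $t$.

None of these estimates sees the dimension. The dimensional estimates of \cite{ks1} require a super-$N$-Ricci flow, which is a strictly stronger condition. We show that dimensional improvements hold on \emph{every} super-Ricci flow in this setting. The constants involve only the essential dimension $n\leq N$ of $X$. They do not depend on $K$, on $N$, or on the Lipschitz constants in time.

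We need three notions. A \emph{partition of unity} is a finite family $u=(u_1,\dots,u_k)$ of Lipschitz functions with $\inf u_i>0$ and $\sum u_i=1$. Its \emph{Fisher information} is
\[
J_t(u)=\sum_i\frac{\Gamma_t(u_i)}{u_i}.
\]
The \emph{mutual information} $\I(\gamma)$ of a coupling $\gamma$ is its relative entropy with respect to the product of its marginals. Two processes $B^1,B^2$ have \emph{correlation at most $\varrho$} if
\begin{equation}\label{corr}
|\mathrm{Cov}(U(B^1),V(B^2))|\leq\varrho\sqrt{\Var\, U(B^1)\;\Var\, V(B^2)}
\end{equation}
for all square integrable functionals $U,V$ of the whole paths. We write $p^x_{t,s}=\hat P_{t,s}\delta_x$ and
\[
H_n=\frac{(n-1)\pi^2}{2}+4 .
\]

\begin{thm}\label{main}
Let $(X,d_t,m_t)_{t\in I}$ be a family of RCD$(K,N)$-spaces of essential dimension $n$ which satisfies the Lipschitz bounds \eqref{standing}. Each of the following statements is equivalent to the super-Ricci flow property.
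\begin{enumerate}
\item[i)] For all $s<t$ and every partition of unity $u$,
\[
J_t(P_{t,s}u)\leq\frac{P_{t,s}J_s(u)}{1+\frac{2(t-s)}{n}P_{t,s}J_s(u)}\qquad m\text{-a.e.}
\]
\item[ii)] For all $s<t$, $x,y\in X$ and $\theta\in[0,\pi/2]$ there is a coupling $\gamma$ of $p^x_{t,s}$ and $p^y_{t,s}$ with
\[
\I(\gamma)\leq n\log\frac1{\sin\theta},\qquad\int d_s^2\,d\gamma\leq d_t^2(x,y)+2n\theta^2(t-s).
\]
\item[iii)] For all $t\in I$, $x,y\in X$ and $\varrho\in[0,1]$ there are backward Brownian motions $B^1,B^2$ terminating in $x,y$ at time $t$, with correlation at most $\varrho$, and a Bessel process $\beta$ of dimension $H_n/4$ with $\beta_0=d_t(x,y)$, such that almost surely
\[
d_s(B^1_s,B^2_s)\leq\beta_{4(1-\varrho)(t-s)}\qquad\text{for all }s\leq t.
\]
\end{enumerate}
Neither i) nor ii) holds with a smaller positive number in place of $n$.
\end{thm}

For $\varrho=1$, statement iii) is the coupling estimate in \eqref{old}. For $\varrho=0$ it concerns \emph{independent} Brownian motions. This end of the range connects Sturm's theory with Bamler's \cite{bamler2}, and we state the result separately.

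\begin{thm}\label{conc}
Every super-Ricci flow as in Theorem \ref{main} satisfies \eqref{old} and
\begin{equation}\label{var}
\iint d_s^2\,dp^x_{t,s}\,dp^y_{t,s}\leq d_t^2(x,y)+H_n(t-s)\qquad(s<t,\ x,y\in X).
\end{equation}
With the kernels $p^x_{t,s}$ it is an $H_n$-concentrated metric flow in the sense of \cite{bamler2}.
\end{thm}

Thus Bamler's compactness theory applies to these flows under a bound on the essential dimension alone. Three examples illustrate the constants.

\begin{ex}
Static spaces: On a compact RCD$(0,N)$-space the Laplacian comparison gives \eqref{var} with the constant $4N$. The constant $H_n$ is independent of $N$. For $[0,\pi]$ with the measure $\sin^{N-1}x\,dx$ it equals $4$.
\end{ex}

\begin{ex}
Euclidean model: Couple two heat kernels on $\mathbb R^n$ as jointly Gaussian vectors with correlation $\cos\theta$ in each coordinate. The mutual information is $n\log(1/\sin\theta)$ and the cost is $|x-y|^2+4n(1-\cos\theta)(t-s)$. This agrees with ii) to leading order as $\theta\to0$.
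\end{ex}

\begin{ex}
Shrinking spheres: Consider the Ricci flow of round $n$-spheres at the time when the radius is $1$, and let $d_t(x,y)=\pi/2$. Then $\Delta_xd_t^2=\Delta_yd_t^2=2$ and $\partial_td_t^2=-(n-1)\pi^2/2$. So \eqref{var} is an equality to first order in $t-s$. For every $n$, therefore, neither $H_n$ nor the Bessel dimension in iii) can be lowered.
\end{ex}

We do not claim optimality for each individual value of $\theta$ or of $\varrho\in(0,1)$. At $\theta=\pi/2$, for instance, ii) only gives \eqref{var} with $n\pi^2/2$, and a separate argument is needed to reach $H_n$.

We now comment on earlier work. For smooth flows the dimension-free estimates are due to McCann and Topping \cite{mt} and to Arnaudon, Coulibaly and Thalmaier \cite{act}. Kopfer and Sturm \cite{ks2} found further dimension-free characterizations in the nonsmooth case, under additional regularity in time. On closed manifolds \eqref{var} is a theorem of Bamler \cite{bamler1}. His proof uses the second variation of length, which is not available here. The Fisher metric of the heat kernel of a smooth Ricci flow is studied by Chow and Koirala \cite{ck}.

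On $\mathbb R^n$, statement i) is a version of Stam's inequality \cite{stam}, and its consequence \eqref{lsi} is Efroimovich's inequality for a Gaussian prior \cite{efro}. Transport to a Gaussian measure under an information constraint is studied in \cite{bwo}. To pass from i) to ii) we adapt the Hamilton--Jacobi method of Bobkov, Gentil and Ledoux \cite{bogl} and Kuwada's duality argument \cite{kuwada} to entropic transport costs.

Section \ref{sec:prel} collects the known results that we use. In Section \ref{sec:bm} we construct the couplings, taking two transport estimates for granted. Section \ref{sec:char} proves these estimates together with i) and ii), and completes the proofs of the theorems.

\section{Preliminaries}\label{sec:prel}

Throughout, $I=(0,T)$ and $X$ is a Polish space with more than one point. The metrics $d_t$ are complete and geodesic, and $m_t=e^{-f_t}m$ for a finite measure $m$ of full support. There are finite constants $K,N,L$ such that every $(X,d_t,m_t)$ is an RCD$(K,N)$-space and
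\begin{equation}\label{standing}
|f_t|\leq L,\quad|f_t(x)-f_s(y)|\leq L|t-s|+Ld_t(x,y),\quad\Big|\log\frac{d_t(x,y)}{d_s(x,y)}\Big|\leq L|t-s|.
\end{equation}
These are the standing assumptions of \cite[Section 2]{kopfer}. Whenever times $s<t$ are given we put $\tau=t-s$.

\subsubsection*{The static spaces}
Let $\E_t(v,w)=\int\Gamma_t(v,w)\,dm_t$ be the canonical Dirichlet form, $\Delta_t$ its generator and $\lip_t$ the local slope. The domain $\F$ of $\E_t$ is separable and independent of $t$. The bounded Lipschitz functions $\Lip_b$ are dense in $\F$, and $\Gamma_t\leq e^{2L|t-s|}\Gamma_s$. We use the following facts.

\begin{enumerate}
\item[(S1)] For $w\in\Lip_b$ we have $\Gamma_t(w)=(\lip_tw)^2$ a.e.\ \cite{cheeger}. If $w\in\F$ and $g\geq0$ are bounded and continuous and $\Gamma_t(w)\leq g^2$ a.e., then $\lip_tw\leq g$ everywhere \cite[Proposition 3.11]{agsbe}.

\item[(S2)] There is an integer $1\leq n\leq N$, the essential dimension, such that $r^{-n}m_t(B_r(x))$ has a positive finite limit as $r\to0$ for a.e.\ $x$. Every Gram matrix $(\Gamma_t(w_i,w_j))_{ij}$ has rank at most $n$ a.e.\ \cite{bs,aht,gp}. By \eqref{standing}, $n$ does not depend on $t$. The measure $m$ has no atoms.

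\item[(S3)] The class $\Test_t=\{w\in\Dom(\Delta_t)\cap\Lip_b:\Delta_tw\in\F\}$ is stable under composition with smooth functions of several variables. For $w\in\Test_t$ we have $\Gamma_t(w)\in\F$, and there is a finite signed measure $\mathbf\Gamma_{2,t}(w)$ with
\[
\int g\,d\mathbf\Gamma_{2,t}(w)=-\int\Big[\tfrac12\Gamma_t(\Gamma_t(w),g)+g\,\Gamma_t(w,\Delta_tw)\Big]dm_t,\qquad g\in\Lip_b.
\]
Its singular part is nonnegative. Its density $\gamma_{2,t}$ satisfies
\begin{align*}
\gamma_{2,t}(\Psi(w_1,\dots,w_k))={}&\sum\Psi_i\Psi_j\gamma_{2,t}(w_i,w_j)+2\sum\Psi_i\Psi_{jl}\,\mathrm H_{ijl}\\
&+\sum\Psi_{il}\Psi_{jh}\Gamma_t(w_i,w_j)\Gamma_t(w_l,w_h),
\end{align*}
with Hessian terms $\mathrm H_{ijl}\in L^2$ that do not depend on $\Psi$ \cite[Lemmas 3.2 and 3.3]{savare}.
\end{enumerate}

\subsubsection*{The heat flow}
Let $P^*_{t,s}\colon L^2(m_t)\to L^2(m_s)$ be the adjoint of $P_{t,s}$. Both preserve nonnegativity and boundedness. For the next four facts see \cite{ks1}, \cite[Section 1.3]{ks2} and \cite[Sections 2 and 3]{kopfer}.

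\begin{enumerate}
\item[(H1)] The probability measures $p^x_{t,s}$ satisfy the Chapman--Kolmogorov equation and have densities that are continuous in all variables for $s<t$. Hence they depend continuously on $(s,x)$ in total variation.

\item[(H2)] For $w,g\in\F$ the curves $w_q=P_{q,s}w$ and $g_q=P^*_{t,q}g$ lie in $H^1((s,t);L^2)$ and are bounded in $\F$. For a.e.\ $q$ they take values in $\Dom(\Delta_q)$ and satisfy
\[
\partial_qw_q=\Delta_qw_q,\qquad\partial_q(g_qe^{-f_q})=-e^{-f_q}\Delta_qg_q .
\]
Moreover $e^{-3Lq}\E_q(w_q)$ is nonincreasing, so $q\mapsto w_q$ is right-continuous in $\F$.

\item[(H3)] For $v,\zeta\in\F$ we have $\tau^{-1}\int\zeta\,(P_{t,s}v-v)\,dm_t\to-\E_t(v,\zeta)$ as $s\uparrow t$.

\item[(H4)] We have $\int d_t^p(x,\cdot)\,dp^x_{t,s}\leq C_p\tau^{p/2}$ for $1\leq p<\infty$. There is a continuous Markov process $(B_s)_{s\leq t}$, running backward in time, with these transition kernels and $B_t=x$. This is the backward Brownian motion terminating in $x$.
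\end{enumerate}

\subsubsection*{Super-Ricci flows}
By \cite[Theorem 1.7]{ks1} we may take either inequality in \eqref{L2} as the definition of a super-Ricci flow. By density it suffices to check the first one on $\Lip_b$. By convexity of $W_2^2$ it suffices to check the second one on Dirac measures.

\begin{lma}
On a super-Ricci flow let $w\in\Lip_b$, $w_q=P_{q,s}w$, and let $\phi$ be smooth on $[\inf w,\sup w]$. Then everywhere on $X$
\begin{gather}
P_{t,s}\phi(w)-\phi(P_{t,s}w)=\int_s^tP_{t,q}\big(\phi''(w_q)\Gamma_q(w_q)\big)\,dq,\label{ident}\\
2\tau\,(\lip_tP_{t,s}w)^2\leq P_{t,s}(w^2)-(P_{t,s}w)^2\leq2\tau\,P_{t,s}\Gamma_s(w).\label{poinc}
\end{gather}
\end{lma}
\begin{proof}
As in \cite[Section 2.1]{ks2}, differentiating $q\mapsto\int\phi(w_q)g_q\,dm_q$ by (H2) gives \eqref{ident} a.e. Since $\Gamma_q(w_q)$ is uniformly bounded, both sides are continuous by (H1). Now take $\phi(z)=z^2$ and apply \eqref{L2} on $[s,q]$ and on $[q,t]$. This gives \eqref{poinc} a.e., with $\Gamma_t$ in place of $\lip_t^2$. Continuity and (S1) give it everywhere.
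\end{proof}

\section{Couplings of Brownian motions}\label{sec:bm}

In this section we consider a super-Ricci flow and assume \eqref{var} as well as
\begin{equation}\label{winf}
W_{\infty,s}(p^x_{t,s},p^y_{t,s})\leq d_t(x,y).
\end{equation}
Both will be proved in Section \ref{sec:char}, independently of what follows.

\begin{Prop}\label{indep}
Let $B^1,B^2$ be independent backward Brownian motions terminating in $x,y$ at time $t$. Let $s<t$ and $b\geq d_t(x,y)$. There is a Bessel process $\beta$ of dimension $H_n/4$ with $\beta_0=b$ such that $d_{t-\sigma}(B^1_{t-\sigma},B^2_{t-\sigma})\leq\beta_{4\sigma}$ for $0\leq\sigma\leq\tau$.
\end{Prop}
\begin{proof}
Put $Z_\sigma=d^2_{t-\sigma}(B^1_{t-\sigma},B^2_{t-\sigma})$ and let $(\G_\sigma)$ be the filtration of the pair. By \eqref{var}, $Z_\sigma-H_n\sigma$ is a continuous supermartingale. By (H4) and Kolmogorov's criterion, $\sup_{\sigma\leq\tau}Z_\sigma\in L^2$. So we have a Doob--Meyer decomposition
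\[
Z_\sigma=Z_0+M_\sigma+H_n\sigma-A_\sigma
\]
with $M$ a martingale and $A$ nondecreasing, both continuous and square integrable. We claim that $\langle M\rangle_\sigma=16\int_0^\sigma Z$.

Divide an interval $[\sigma,\sigma']$ by points $\sigma_j$ into pieces of length $h$ and put $v_j=\Var(Z_{\sigma_{j+1}}|\G_{\sigma_j})$. We have $\EE\sum(A_{\sigma_{j+1}}-A_{\sigma_j})^2\to0$ as $h\to0$. Hence, for bounded $\G_\sigma$-measurable $\chi\geq0$,
\[
\EE\Big[\chi\sum v_j\Big]\to\EE\big[\chi(\langle M\rangle_{\sigma'}-\langle M\rangle_\sigma)\big].
\]
The upper bound in \eqref{poinc} extends to squared distances by truncation. Applied in each variable it gives $v_j\leq16h\,\EE[Z_{\sigma_{j+1}}|\G_{\sigma_j}]$. Thus $16\int_0^\sigma Z-\langle M\rangle_\sigma$ is a continuous submartingale of finite variation, and is therefore nondecreasing.

For the opposite bound fix $D>0$, and put $q=t-\sigma_j$ and $w=(P_{q,q-h}\otimes P_{q,q-h})(d^2_{q-h}\wedge D)$. Truncation reduces variance. The variance of a function of two independent variables is at least the sum of the variances of its two conditional expectations. So the lower bound in \eqref{poinc} gives, for $q<t$,
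\[
v_j\geq2h\big[\Gamma_q(w(\cdot,B^2_q))(B^1_q)+\Gamma_q(w(B^1_q,\cdot))(B^2_q)\big].
\]
The functions $w$ are uniformly Lipschitz, and $w-d_q^2\wedge D\to0$ uniformly as $h\to0$ by (H4). The laws of $B^i_q$ are continuous in $q<t$ in total variation, and $\Gamma_q(d_q(\cdot,z))=1$ a.e. Lower semicontinuity of weighted energies and Fatou's lemma now give
\[
\EE\langle M\rangle_\tau\geq16\,\EE\int_0^\tau Z_\sigma1_{\{Z_\sigma<D\}}\,d\sigma .
\]
Letting $D\to\infty$ proves the claim.

Since $m$ has no atoms, $Z_\sigma>0$ for a.e.\ $\sigma$. Hence $W=\int(4\sqrt Z)^{-1}dM$ is a real Brownian motion. Let $Y$ solve $dY=4\sqrt Y\,dW+H_n\,d\sigma$ with $Y_0=b^2$. Then $Y_\sigma=\beta^2_{4\sigma}$ for a Bessel process of the required kind. As $d\langle Z-Y\rangle\leq16|Z-Y|\,d\sigma$, the local time of $Z-Y$ at $0$ vanishes \cite[Lemma IX.3.3]{ry}. By Tanaka's formula $(Z-Y)^+$ is a nonnegative local supermartingale starting at $0$. So it vanishes.
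\end{proof}

\begin{thm}\label{coupling}
Under \eqref{var} and \eqref{winf}, statement iii) of Theorem \ref{main} holds.
\end{thm}
\begin{proof}
We use a dyadic approximation as in \cite{sturmcoup,kopfer}. Let $h=2^{-l}$ and $t_j=t-jh>0$. We define a Markov chain $(B^1_j,B^2_j,b_j)$ which starts at $(x,y,d_t(x,y))$ and satisfies $d_{t_j}(B^1_j,B^2_j)\leq b_j$. Each step is of one of two kinds.
\begin{itemize}
\item With probability $\varrho$ the particles move by a coupling that realizes \eqref{winf}, and $b_{j+1}=b_j$. Such couplings can be selected measurably \cite[Section 3]{kopfer}.
\item With probability $1-\varrho$ they move independently, and $b_{j+1}$ has the law at time $4h$ of the Bessel process started at $b_j$. By Proposition \ref{indep}, coupling $b_{j+1}$ with the new distance by quantiles preserves the inequality.
\end{itemize}

Each $B^i$ is Markov with the heat kernels as transition kernels, with respect to the filtration $(\G_j)$ of the whole chain. Let $U(B^1),V(B^2)$ be bounded, and let $\delta_jU,\delta_jV$ be their martingale differences from step $j$ to step $j+1$. Given $\G_j$, these are centered functions of $B^1_{j+1}$ and of $B^2_{j+1}$ respectively. The second kind of step contributes nothing to their covariance, so
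\[
\big|\EE[\delta_jU\,\delta_jV|\G_j]\big|\leq\varrho\,\EE[(\delta_jU)^2|\G_j]^{1/2}\,\EE[(\delta_jV)^2|\G_j]^{1/2}.
\]
Summing and using the Cauchy--Schwarz inequality gives \eqref{corr} for the chain.

The sequence $(b_j)$ has the law of $(\beta_{4hN_j})$, where $N_j$ counts the steps of the second kind and is independent of $\beta$. By the law of large numbers its finite-dimensional distributions converge to those of $\beta_{4(1-\varrho)(t-s)}$ as $l\to\infty$. Tightness and a diagonal argument give a limit law for the triple, indexed by the times $s$ with $t-s$ dyadic. The distance bound is a closed condition, so it persists. So does \eqref{corr}, first for bounded continuous cylinder functions and then by density. Each of the three components has the law of a continuous process restricted to a dense set of times. Extending them by continuity completes the proof.
\end{proof}

\section{Dimensional characterization of super-Ricci flows}\label{sec:char}

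In Sections \ref{sec:free}--\ref{sec:sharp} we assume that $(X,d_t,m_t)_{t\in I}$ is a super-Ricci flow.

\subsection{Dimension-free estimates}\label{sec:free}

Let $\Phi_\kappa$ be the distribution function of the centered Gaussian law of variance $2\kappa$. It satisfies
\begin{equation}\label{phi}
\partial_\kappa\Phi_\kappa(z)=\Phi_\kappa''(z)=-\frac z{2\kappa}\Phi_\kappa'(z).
\end{equation}
For static diffusions the estimates of this subsection go back to \cite{bl,bgl}, and for smooth flows see \cite{bamler1}. We derive them from \eqref{poinc} alone, so no regularity in time is needed.

\begin{lma}\label{gauss}
Let $F$ be bounded and $1$-Lipschitz for $d_s$, and let $\kappa,\eps>0$ and $a\geq0$. There is a function $\tilde F$, $1$-Lipschitz for $d_t$, such that for both signs
\[
P_{t,s}\Phi_\kappa(\pm F-a)\leq\Phi_{\kappa+\tau}(\pm\tilde F-a)+\eps .
\]
\end{lma}
\begin{proof}
We prove this for small $\tau$ with $\eps=C\tau^{5/4}$ and $\|\tilde F\|_\infty\leq(1+\frac\tau{2\kappa})\|F\|_\infty$. The threshold for $\tau$ and the constant $C$ will depend only on $a$, an upper bound for $\|F\|_\infty$ and a lower bound for $\kappa$. The general case follows by iteration over a fine uniform subdivision of $[s,t]$.

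Write $P=P_{t,s}$, $\bar F=PF$ and $v=P(F^2)-\bar F^2$. By \eqref{poinc}, $2\tau(\lip_t\bar F)^2\leq v\leq2\tau$. Fix $x$ and put $w=(F-\bar F(x))^2$. Since $\Gamma_s(w)\leq4w$, the variance of $w$ under $p^x_{t,s}$ is at most $16\tau^2$. Hence $P(w^2)(x)\leq20\tau^2$. As $v=Pw-(\bar F-\bar F(x))^2$, the lower bound in \eqref{poinc} also gives $\lip_tv(x)\leq\sqrt{8\tau}$.

Define
\[
e=\big(\tau-v/2-\tau^{5/4}\big)^+,\qquad\tilde F=\Big(1+\frac e{2\kappa}\Big)\bar F .
\]
Near a point where $v>2\tau-2\tau^{5/4}$ we have $\tilde F=\bar F$. At every other point
\[
\lip_t\tilde F\leq(1+C\tau)\sqrt{1-\tau^{1/4}}+C\sqrt\tau\leq1
\]
for small $\tau$. Since $d_t$ is geodesic, $\tilde F$ is $1$-Lipschitz.

Put $z=\pm\bar F-a$. Taylor's formula, the fourth moment bound and \eqref{phi} give
\begin{align*}
P\Phi_\kappa(\pm F-a)&=\Phi_\kappa(z)+(\tau-e)\Phi_\kappa''(z)+O(\tau^{5/4})\\
&=\Phi_{\kappa+\tau}\Big(\Big(1+\frac e{2\kappa}\Big)z\Big)+O(\tau^{5/4}).
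\end{align*}
Finally $(1+\frac e{2\kappa})z\leq\pm\tilde F-a$, because $a,e\geq0$.
\end{proof}

\begin{Prop}\label{free}
\begin{enumerate}
\item[a)] If $F$ is $1$-Lipschitz for $d_s$, then $\Phi^{-1}_{\kappa+\tau}(P_{t,s}\Phi_\kappa(F))$ is $1$-Lipschitz for $d_t$. If $v\colon X\to[0,1]$ is Borel, then $P_{t,s}v$ is constant or $\Phi_\tau^{-1}(P_{t,s}v)$ is $1$-Lipschitz for $d_t$. In particular
\begin{equation}\label{hamilton}
\lip_tP_{t,s}v\leq P_{t,s}v\,\sqrt{\tau^{-1}\log(1/P_{t,s}v)} .
\end{equation}
\item[b)] The estimate \eqref{winf} holds.
\end{enumerate}
\end{Prop}
\begin{proof}
a) For bounded $F$ and $a=0$, the two inequalities of Lemma \ref{gauss} say that $|P_{t,s}\Phi_\kappa(F)-\Phi_{\kappa+\tau}(\tilde F)|\leq\eps$. Let $\eps\to0$, and treat unbounded $F$ by truncation. A Lipschitz function $v$ with values in a compact subset of $(0,1)$ has the form $\Phi_\kappa(F)$, with $F$ $1$-Lipschitz, for all small $\kappa$. Let $\kappa\to0$, and pass to Borel $v$ by bounded a.e.\ approximation. For \eqref{hamilton} use the Gaussian estimate $\Phi_\tau'(\Phi_\tau^{-1}(p))\leq p\sqrt{\tau^{-1}\log(1/p)}$.

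b) Let $A\neq\emptyset$ be closed and $d_t(x,y)<2a<\rho$. Put $A'=\{d_s(\cdot,A)\geq\rho\}$ and $F=\rho/2-\min(d_s(\cdot,A),\rho)$. For small $\kappa$ we have $1_A\leq\Phi_\kappa(F-a)+\eps$ and $1_{A'}\leq\Phi_\kappa(-F-a)+\eps$. Hence
\[
p^x_{t,s}(A)+p^y_{t,s}(A')\leq\Phi_{\kappa+\tau}(\tilde F(x)-a)+\Phi_{\kappa+\tau}(-\tilde F(y)-a)+4\eps\leq1+4\eps,
\]
since the two arguments have negative sum. Let $\eps\to0$ and $\rho\downarrow d_t(x,y)$. We obtain $p^x_{t,s}(A)\leq p^y_{t,s}(\{d_s(\cdot,A)\leq d_t(x,y)\})$ for all closed $A$. By Strassen's theorem \cite{strassen} this is \eqref{winf}.
\end{proof}

\subsection{Dynamic Bochner inequality and Fisher information}

For $v,w\in\Lip_b$ the map $t\mapsto\Gamma_t(v,w)\in L^2(m)$ is Lipschitz, hence a.e.\ differentiable. Apply this to a countable dense subset of $\F$ and use
\[
|(\Gamma_t-\Gamma_s)(v,w)|\leq(e^{2L|t-s|}-1)\sqrt{\Gamma_t(v)\Gamma_t(w)} .
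\]
We find a set $I_0\subset I$ of full measure on which $\dot\Gamma_t(v,w)=\partial_t\Gamma_t(v,w)$ exists in $L^1(m)$ for all $v,w\in\F$. This derivative obeys the chain rule, and $|\dot\Gamma_t(w)|\leq2L\Gamma_t(w)$. At such times the argument of \cite[Section 4.2]{kopfer} applies. We include it for completeness.

\begin{lma}\label{bochner}
For $t\in I_0$ and $w\in\Test_t$ we have $R_t(w):=\gamma_{2,t}(w)-\frac12\dot\Gamma_t(w)\geq0$ a.e.
\end{lma}
\begin{proof}
Write $P=P_{t,s}$. By \eqref{L2} and convexity, $P\Gamma_s(w)\geq\Gamma_t(w)+2\Gamma_t(Pw-w,w)$. Let $0\leq g\in\Test_t$ and $\zeta=g\Delta_tw+\Gamma_t(g,w)\in\F$. Integrating against $g$ gives
\[
\int g\,(P-1)\Gamma_t(w)\,dm_t+2\int\zeta\,(P-1)w\,dm_t\geq\int(\Gamma_t-\Gamma_s)(w)\,P^*_{t,s}g\,dm_s .
\]
Divide by $\tau$ and let $s\uparrow t$. By (H3) the left side tends to $2\int g\,d\mathbf\Gamma_{2,t}(w)$, and the right side tends to $\int g\,\dot\Gamma_t(w)\,dm_t$. The static heat semigroup approximates every nonnegative function in $\Lip_b$ boundedly and pointwise by such $g$. Hence $2\mathbf\Gamma_{2,t}(w)\geq\dot\Gamma_t(w)m_t$ as measures.
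\end{proof}

For a partition of unity $u$ consider the matrix
\[
G_t(u)=\Big(\frac{\Gamma_t(u_i,u_j)}{\sqrt{u_iu_j}}\Big)_{ij}
\]
with its Hilbert--Schmidt norm. It has trace $J_t(u)$ and rank at most $n$, so $|G_t(u)|^2\geq J_t(u)^2/n$. This is where the dimension enters.

Let $t\in I_0$, $w\in\Dom(\Delta_t)\cap\Lip_b$ with $\inf w>0$, and $0\leq g\in\Dom(\Delta_t)\cap L^\infty$. We put $\zeta_t(w,g)=\frac gw\Delta_tw+\Gamma_t(\frac gw,w)$ and
\[
\A_t(w,g)=\int\Big[2\zeta_t(w,g)\Delta_tw-\frac gw\dot\Gamma_t(w)+\Gamma_t(w)\Big(\frac{\Delta_tg}w+\frac{g\Delta_tw}{w^2}\Big)\Big]dm_t .
\]

\begin{lma}\label{dissip}
If $u$ is a partition of unity with $u_i\in\Dom(\Delta_t)$, and $t,g$ are as above, then
\[
\sum_i\A_t(u_i,g)\geq2\int|G_t(u)|^2g\,dm_t .
\]
\end{lma}
\begin{proof}
We drop the index $t$. Apply the static heat semigroup for a time $\eps$ to $u$ and $g$. This produces test functions, and preserves the pointwise bounds and the relation $\sum u_i=1$. As $\eps\to0$ they converge in the graph norm of $\Delta$, and the approximations of $u_i$ stay uniformly Lipschitz. Both sides of the claim therefore converge. So we may assume $u_i,g\in\Test$.

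Let $w=u_i$ and $v=\log w$, so that $\Delta w=w(\Delta v+\Gamma(v))$. Integration by parts gives
\begin{align*}
\int\zeta(w,g)\Delta w&=-\int\big[g\Gamma(v)\Delta w+gw\,\Gamma(v,\Delta v+\Gamma(v))\big],\\
\int w\Gamma(v)\Delta g&=\int\big[-\Gamma(\Gamma(v),gw)+2gw\,\Gamma(v,\Gamma(v))+g\Gamma(v)\Delta w\big].
\end{align*}
Consequently
\[
\A(w,g)=2\int gw\,d\mathbf\Gamma_2(v)-\int gw\,\dot\Gamma(v)\geq2\int gw\,R(v).
\]
It remains to show that $\sum u_iR(\log u_i)\geq|G(u)|^2$ a.e.

For a probability vector $a$ put $\Psi^a(z)=\sum_i(a_i\log z_i-z_i)$. By Lemma \ref{bochner}, $R$ is a nonnegative quadratic form. Since $\sum u_i$ is constant, convexity gives
\[
\sum_ia_iR(\log u_i)\geq R\Big(\sum_ia_i\log u_i\Big)=R(\Psi^a(u))\quad\text{a.e.}
\]
Expand the right side by (S3) and the chain rule for $\dot\Gamma$. Both sides are then continuous in $a$, so outside one null set the inequality holds for all $a$. As in \cite{savare} we may now let the parameter depend on the point. At $x$ take $a=u(x)$. There $\Psi^a_i=0$ and $\Psi^a_{ij}=-\delta_{ij}/u_i$. Only the last sum in (S3) survives, and it equals $|G(u)|^2$.
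\end{proof}

\begin{Prop}\label{stam}
For every partition of unity $u$ and all $s<t$,
\begin{equation}\label{matrix}
J_t(P_{t,s}u)+2\int_s^tP_{t,q}\big(|G_q(P_{q,s}u)|^2\big)\,dq\leq P_{t,s}J_s(u)\quad\text{a.e.}
\end{equation}
Moreover, statement i) of Theorem \ref{main} holds.
\end{Prop}
\begin{proof}
By \eqref{poinc} the families $P_{q,s}u$ are partitions of unity with a common Lipschitz bound and a common positive lower bound. Fix $t'>t$ and $0\leq g\in\F\cap L^\infty$. Put
\[
g_q=P^*_{t',q}g,\quad w_q=P_{q,s}u_i,\quad b_q=\frac{g_qe^{-f_q}}{w_q},\quad S(q)=\int\Gamma_q(w_q)b_q\,dm .
\]
By (H2), $S$ is right-continuous, and $b$ is bounded and lies in $H^1((s,t');L^2)$. Also $\zeta_q:=\zeta_q(w_q,g_q)$ is square integrable in space and time. With $q'=q+h$, convexity of $\Gamma_{q'}$ and integration by parts give, for a.e.\ $q$,
\begin{align*}
S(q')-S(q)\leq{}&-2\int\zeta_{q'}(w_{q'}-w_q)\,dm_{q'}+\int(\Gamma_{q'}-\Gamma_q)(w_q)\,b_{q'}\,dm\\
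&+\int\Gamma_q(w_q)(b_{q'}-b_q)\,dm .
\end{align*}
Divide by $h$, integrate over $q\in(s,t)$ and let $h\downarrow0$. In the first and third terms, translates and difference quotients converge in $L^2$ of space-time. The second term converges boundedly for every $q\in I_0$. The result is
\[
S(t)-S(s)\leq-\int_s^t\A_q(w_q,g_q)\,dq .
\]
Sum over $i$ and use Lemma \ref{dissip}. If $\Xi$ denotes the left side of \eqref{matrix} minus the right side, we obtain $\int(P_{t',t}\Xi)\,g\,dm_{t'}\leq0$. Letting $t'\downarrow t$ proves \eqref{matrix}.

Now let $\mu\ll m$ be a probability measure and $j(q)=\int J_q(P_{q,s}u)\,d\hat P_{t,q}\mu$. Applying \eqref{matrix} on subintervals shows that $j$ is nonincreasing on $[s,t]$, with $j'\leq-\frac2nj^2$ a.e. Hence $j(t)\leq j(s)/(1+\frac{2\tau}nj(s))$. To obtain i), concentrate $\mu$ on sets where $J_t(P_{t,s}u)$ and $P_{t,s}J_s(u)$ are almost constant.
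\end{proof}

\subsection{From gradient estimates to transport estimates}\label{sec:trans}

For a probability measure $\mu$ and Borel functions $u_i\geq0$ with $\sum u_i=1$ put
\[
\I_\mu(u)=\sum_i\int u_i\log\frac{u_i}{\int u_i\,d\mu}\,d\mu\in[0,\log k].
\]
For distinct points $y_i$ this is the mutual information of the coupling $\sum_i(u_i\mu)\otimes\delta_{y_i}$.

Let $\mu=p^x_{t,s}$, let $u$ be a partition of unity, and put $j(q)=\int J_q(P_{q,s}u)\,dp^x_{t,q}$. We use \eqref{ident} with $\phi(z)=z\log z$, and then i) and Jensen's inequality. This gives
\begin{equation}\label{lsi}
\I_\mu(u)=\int_s^tj(q)\,dq\leq\frac n2\log\Big(1+\frac{2\tau}n\int J_s(u)\,d\mu\Big).
\end{equation}
For $0<\vartheta<\pi/2$ put $\ell(\vartheta)=\log\frac1{\sin\vartheta}-\frac12\cos^2\vartheta\geq0$. Concavity of the logarithm and an integration by parts give
\begin{gather}
\frac n2\log\Big(1+\frac{2z}n\Big)\leq z\sin^2\vartheta+n\ell(\vartheta)\qquad(z\geq0),\label{tangent}\\
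\int_0^\theta\frac{\ell(\vartheta)}{\cos^2\vartheta}\,d\vartheta=\frac\theta2+\tan\theta\,\log\frac1{\sin\theta}.\label{integral}
\end{gather}

\subsubsection*{The entropic transport cost}
Fix a probability measure $\nu=\sum_{i=1}^k\nu_i\delta_{y_i}$ with $\nu_i>0$ and distinct $y_i$. For $c_1,\dots,c_k\in\Lip_b$ and $\eta>0$ let
\[
V(\mu,c,\eta)=\inf\Big\{\sum_i\int c_iu_i\,d\mu+\eta\,\I_\mu(u)\ :\ u_i\geq0,\ \sum_iu_i=1,\ \int u_i\,d\mu=\nu_i\Big\}.
\]
We recall the standard dual description. For $\psi\in\mathbb R^k$ put
\begin{equation}\label{gibbs}
\varphi=-\eta\log\sum_i\nu_ie^{(\psi_i-c_i)/\eta},\qquad u_i=\nu_ie^{(\varphi+\psi_i-c_i)/\eta}.
\end{equation}
At each point, $\varphi$ is the minimum of $\sum p_i(c_i-\psi_i+\eta\log(p_i/\nu_i))$ over probability vectors $p$, and it is attained at $p=u$. The smooth function $\psi\mapsto\int\varphi\,d\mu+\sum\nu_i\psi_i$ is invariant under adding a constant to $\psi$, and tends to $-\infty$ as $\max\psi_i-\min\psi_i\to\infty$. So it has a maximum, at which $\int u_i\,d\mu=\nu_i$. Therefore
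\begin{equation}\label{dual}
V(\mu,c,\eta)=\max_\psi\Big(\int\varphi\,d\mu+\sum_i\nu_i\psi_i\Big).
\end{equation}
The family $u$ in \eqref{gibbs} is a partition of unity. The chain rule gives $\Gamma_s(\varphi,\cdot)=\sum u_i\Gamma_s(c_i,\cdot)$, and hence the orthogonality relation
\begin{equation}\label{pyth}
\Gamma_s(\varphi)+\eta^2J_s(u)=\sum_iu_i\Gamma_s(c_i).
\end{equation}

Fix $x,y\in X$ and put $r=d_t(x,y)$. Let $(x_a)_{a\in[0,1]}$ be a $d_t$-geodesic from $y$ to $x$, and put $\mu_a=p^{x_a}_{t,s}$.

\begin{lma}\label{deriv}
Let $c^a=\lambda(a)c$, where $\lambda$ is positive and $\mathcal C^1$ on $[0,1]$. Let $\eta$ be positive and $\mathcal C^1$ on $(0,1)$ with $\eta(0+)=0$. Then $V(a)=V(\mu_a,c^a,\eta(a))$ is locally Lipschitz on $(0,1)$, and $V(0+)$ is the optimal transport cost between $\mu_0$ and $\nu$ for $c^0$. With the optimal $\varphi,u$ at $a$, we have for a.e.\ $a$
\[
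V'(a)\leq r\,\lip_t(P_{t,s}\varphi)(x_a)+\sum_i\int u_i\,\partial_ac_i^a\,d\mu_a+\eta'(a)\,\I_{\mu_a}(u).
\]
\end{lma}
\begin{proof}
The definition of $V$ and \eqref{dual} give
\[
|V(\mu,c,\eta)-V(\tilde\mu,\tilde c,\tilde\eta)|\leq\max_i\Lip_s(c_i)\,W_{1,s}(\mu,\tilde\mu)+\max_i\|c_i-\tilde c_i\|_\infty+|\eta-\tilde\eta|\log k .
\]
Together with $W_{1,s}(\mu_a,\mu_{a'})\leq r|a-a'|$ and $\I_\mu\leq\log k$, this proves the first two claims. Keep the maximizer $\psi$ at $a$ fixed, and let $\varphi^{a'}$ be given by \eqref{gibbs} with the data at $a'<a$. By \eqref{dual},
\[
V(a)-V(a')\leq P_{t,s}\varphi(x_a)-P_{t,s}\varphi(x_{a'})+\int(\varphi-\varphi^{a'})\,d\mu_{a'} .
\]
As $a'\uparrow a$, the quotient $(\varphi-\varphi^{a'})/(a-a')$ converges uniformly to $\sum u_i\partial_ac^a_i+\eta'\sum u_i\log(u_i/\nu_i)$. This gives the last claim.
\end{proof}

\begin{Prop}\label{transport}
If statement i) of Theorem \ref{main} holds with some real number $n>0$, then ii) holds with the same number.
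\end{Prop}
\begin{proof}
Let $0<\theta<\pi/2$ and $b,D>0$. In Lemma \ref{deriv} choose
\[
c^a_i=\frac{(d_s(\cdot,y_i)\wedge D)^2}{2(a+b)},\qquad\eta(a)=2\tau\theta\tan(a\theta).
\]
Then $\partial_ac_i^a\leq-\frac12\Gamma_s(c_i^a)$ and $\eta^2/2=\eta'\tau\sin^2(a\theta)$. Put $E=\int\Gamma_s(\varphi)\,d\mu_a$ and $\bar J=\int J_s(u)\,d\mu_a$. By \eqref{poinc} and \eqref{pyth}, and then by \eqref{lsi} and \eqref{tangent},
\[
V'\leq r\sqrt E-\frac E2-\frac{\eta^2}2\bar J+\eta'\,\I_{\mu_a}(u)\leq\frac{r^2}2+n\,\eta'(a)\,\ell(a\theta).
\]
Integrating by \eqref{integral} we find
\[
V(1)\leq\frac{W_{2,s}^2(\mu_0,\nu)}{2b}+\frac{r^2}2+n\tau\theta^2+n\,\eta(1)\log\frac1{\sin\theta}.
\]
Let first $\nu\to\mu_0$ in $W_{2,s}$, then $b\to0$ and $D\to\infty$. The optimal couplings are tight, and $\I$ is weakly lower semicontinuous. So for $\eta=2\tau\theta\tan\theta$,
\begin{equation}\label{penal}
\min_\gamma\Big(\frac12\int d_s^2\,d\gamma+\eta\,\I(\gamma)\Big)\leq\frac{r^2}2+n\tau\theta^2+n\eta\log\frac1{\sin\theta},
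\end{equation}
where $\gamma$ runs through the couplings of $p^x_{t,s}$ and $p^y_{t,s}$.

For fixed $\eta>0$ the right side is convex in $\theta$, and minimal exactly when $\eta=2\tau\theta\tan\theta$. Hence \eqref{penal} holds for all pairs $(\eta,\theta)$, including $\eta=0$ by a limit. The functional $\I$ is convex on couplings with given marginals. The product coupling has finite cost and satisfies the constraint $\I(\gamma)\leq n\log(1/\sin\theta)$ strictly. Lagrange duality therefore turns \eqref{penal} into ii). The cases $\theta=0$ and $\theta=\pi/2$ follow by weak compactness.
\end{proof}

\subsection{The sharp variance estimate}\label{sec:sharp}

To reach $H_n$ we use the cost $d_s$ instead of $d_s^2$. For $\tau\ll r^2$ the optimal partition of unity then hardly varies in the direction of transport. The next lemma shows that this saves one dimension in \eqref{lsi}.

\begin{lma}\label{drop}
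Let $\mu=p^x_{t,s}$, let $u$ be a partition of unity, and let $F$ be bounded and $1$-Lipschitz for $d_s$. Suppose that $0<\eps\leq1$ and
\[
\tau\!\int J_s(u)\,d\mu\leq\Lambda,\quad1-\lip_t(P_{t,s}F)(x)^2\leq\eps^2,\quad\sqrt\tau\!\int\sum_i|\Gamma_s(F,u_i)|\,d\mu\leq\eps .
\]
Then for all $0<\vartheta<\pi/2$, with $C$ depending only on $\Lambda$,
\[
\I_\mu(u)\leq\tau\sin^2\vartheta\int J_s(u)\,d\mu+(n-1)\ell(\vartheta)+C\eps^{1/3}.
\]
\end{lma}
\begin{proof}
Fix $q\in(s,t)$ and put $\sigma=q-s$, $P=P_{q,s}$, $v=Pu$ and $\delta=1-\Gamma_q(PF)\geq0$. By \eqref{poinc} on $[q,t]$ we have $\int\delta\,dp^x_{t,q}\leq\eps^2$. At a given point, view $\xi_i=\Gamma_q(PF,v_i)/v_i$ as a random variable with weights $v_i$. We bound its first and fourth moments.

The quadratic form $Q(w)=P\Gamma_s(w)-\Gamma_q(Pw)$ is nonnegative a.e. We have $Q(F)\leq\delta$, and $Q(\sum\pm u_i)\leq PJ_s(u)$ for every choice of signs. The Cauchy--Schwarz inequality for $Q$ gives
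\[
\sum_iv_i|\xi_i|\leq P\sum_i|\Gamma_s(F,u_i)|+\sqrt{\delta\,PJ_s(u)} .
\]
Hence $\int\sum v_i|\xi_i|\,dp^x_{t,q}\leq C\eps/\sqrt\tau\leq C\eps/\sqrt\sigma$.

For a set $S$ of indices let $v_S=\sum_{i\in S}v_i$. By \eqref{hamilton}, a.e.\ and for all $S$,
\[
\Big|\sum_{i\in S}v_i\xi_i\Big|\leq v_S\sqrt{\sigma^{-1}\log(1/v_S)} .
\]
For $S=\{i:\pm\xi_i>z\}$ with $z>0$ this gives $v_S\leq e^{-\sigma z^2}$. So $\sum v_i\xi_i^4\leq4/\sigma^2$. H\"older's inequality now yields
\[
\int\sum_iv_i\xi_i^2\,dp^x_{t,q}\leq C\eps^{2/3}/\sigma .
\]

By (S2), at a.e.\ point we can represent the gradients of $PF$ and of the $v_i$ by vectors in $\mathbb R^n$. Let $\lambda$ be the least eigenvalue of $\sum\nabla v_i\otimes\nabla v_i/v_i$. This operator has the same nonzero eigenvalues as $G_q(v)$, so
\[
(n-1)|G_q(v)|^2\geq(J_q(v)-\lambda)^2 .
\]
Testing it with $\nabla PF$ gives $\lambda(1-\delta)\leq\sum v_i\xi_i^2$. By i) we also have $\lambda\leq J_q(v)/n\leq1/(2\sigma)$. It follows that $\int\lambda\,dp^x_{t,q}\leq C\eps^{2/3}/\sigma$. This is at most $j_0:=C\eps^{1/3}/\tau$ as soon as $q\geq s':=s+\eps^{1/3}\tau$.

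Let $j$ be as in \eqref{lsi}. By \eqref{matrix} and Jensen's inequality, $\tilde j=(j-j_0)^+$ is nonincreasing and satisfies $(n-1)\tilde j'\leq-2\tilde j^2$ a.e.\ on $(s',t)$. On $(s,s')$ we use $j\leq j(s)\leq\Lambda/\tau$. Altogether
\[
\I_\mu(u)=\int_s^tj\,dq\leq C\eps^{1/3}+\frac{n-1}2\log\Big(1+\frac{2\tau j(s)}{n-1}\Big),
\]
where the last term is absent if $n=1$. Conclude by \eqref{tangent} with $n-1$ in place of $n$.
\end{proof}

\begin{Prop}\label{sharp}
The estimate \eqref{var} holds.
\end{Prop}
\begin{proof}
\emph{Step 1.} Let $r=d_t(x,y)>0$. We show that
\begin{equation}\label{mean}
\iint d_s\,dp^x_{t,s}\,dp^y_{t,s}\leq r+\big(n-1+o(1)\big)\frac{\pi^2\tau}{4r}\qquad\text{as }\tau/r^2\to0,
\end{equation}
where $o(1)$ depends only on $n$ and $\tau/r^2$. In Lemma \ref{deriv} choose
\[
c^a_i=c_i=d_s(\cdot,y_i)\wedge D,\qquad\eta(a)=\frac{\pi\tau}r\tan\vartheta,\qquad\vartheta=\frac{\pi a}2 .
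\]
Then $\varphi$ is $1$-Lipschitz. Put $\delta=1-\lip_t(P_{t,s}\varphi)(x_a)^2$ and $z=\tau\delta/\eta^2$. The lemma gives
\begin{equation}\label{Vprime}
V'\leq r-\frac{r\delta}2+\eta'\,\I_{\mu_a}(u)=r+\eta'\big(\I_{\mu_a}(u)-z\sin^2\vartheta\big).
\end{equation}
By \eqref{poinc}, $\int(1-\Gamma_s(\varphi))\,d\mu_a\leq\delta$. So \eqref{pyth} gives $\tau\int J_s(u)\,d\mu_a\leq z$. By \eqref{lsi} and \eqref{tangent}, the bracket in \eqref{Vprime} is therefore at most $n\ell(\vartheta)$.

We claim that it is at most $(n-1)\ell(\vartheta)+o(1)$, uniformly for $\vartheta$ in a compact subset of $(0,\pi/2)$. By \eqref{lsi} the bracket is negative once $z$ exceeds a constant $\Lambda$, which depends only on $n$ and on the compact set. So suppose $z\leq\Lambda$. We have
\[
\eta\,\Gamma_s(\varphi,u_i)=u_i\big(\Gamma_s(\varphi)-\Gamma_s(\varphi,c_i)\big).
\]
The numbers $\Gamma_s(\varphi,c_i)$ are at most $1$, and their mean with weights $u_i$ is $\Gamma_s(\varphi)$. Hence $\eta\sum|\Gamma_s(\varphi,u_i)|\leq2(1-\Gamma_s(\varphi))$. It follows that
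\[
\delta\leq\Lambda\frac{\eta^2}\tau,\qquad\sqrt\tau\int\sum_i|\Gamma_s(\varphi,u_i)|\,d\mu_a\leq2\Lambda\frac\eta{\sqrt\tau}.
\]
Since $\eta/\sqrt\tau=\pi\tan\vartheta\,\sqrt\tau/r\to0$, Lemma \ref{drop} with $F=\varphi$ proves the claim.

By \eqref{integral}, $\int_0^1\eta'\ell\,da=\pi^2\tau/(4r)$. We integrate \eqref{Vprime}, using the claim on a large compact set and the bound $n\ell$ outside it. We have $V(0+)\leq W_{1,s}(\mu_0,\nu)$. As $a\to1$ we have $\eta\to\infty$, so the choice $\psi=0$ in \eqref{dual} gives $\liminf V(a)\geq\iint(d_s\wedge D)\,d\mu_1\,d\nu$. No error term depends on $\nu$ or $D$. Letting $\nu\to\mu_0$ and $D\to\infty$ proves \eqref{mean}.

\emph{Step 2.} By \eqref{poinc} in each variable, the variance of $d_s$ under $p^x_{t,s}\otimes p^y_{t,s}$ is at most $4\tau$. Together with \eqref{mean} this gives
\[
\iint d_s^2\,dp^x_{t,s}\,dp^y_{t,s}\leq r^2+\tau\big(H_n+\omega(\tau/r^2)\big),
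\]
where $\omega\geq0$ is nondecreasing on $(0,\infty]$ and $\omega(0+)=0$. By ii) with $\theta=\pi/2$ we may take $\omega$ bounded.

Let $B^1,B^2$ be independent backward Brownian motions terminating in $x,y$. Apply the last inequality on each interval of a uniform subdivision of $[s,t]$ with mesh $h$. With $q_h$ the first grid point to the right of $q$, we obtain
\[
\EE\,d_s^2(B^1_s,B^2_s)\leq d_t^2(x,y)+H_n\tau+\int_s^t\EE\,\omega\Big(\frac h{d^2_{q_h}(B^1_{q_h},B^2_{q_h})}\Big)dq .
\]
For each $q<t$ we have $B^1_q\neq B^2_q$ almost surely, and the paths are continuous. By dominated convergence the last term tends to $0$ with $h$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
On a super-Ricci flow, i) and ii) hold by Propositions \ref{stam} and \ref{transport}. Statement iii) follows from Theorem \ref{coupling} and Propositions \ref{free} and \ref{sharp}.

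Conversely, apply i) to $u=(\frac12+\eps w,\frac12-\eps w)$ with $w\in\Lip_b$. Dividing by $\eps^2$ and letting $\eps\to0$ gives the first inequality in \eqref{L2}. Both ii) with $\theta=0$ and iii) with $\varrho=1$ give the second inequality for Dirac measures.

Suppose finally that i) or ii) holds with $n'>0$ in place of $n$. As just seen, the family is then a super-Ricci flow. By Proposition \ref{transport} we may assume that ii) holds with $n'$. Take $x=y$, put $\mu=p^x_{t,s}$, and let $\gamma_\theta$ be the corresponding couplings. Fix $\eps\in(0,1/2)$. By (S2) and (H1) there are a Borel set $A$ with $\mu(A)\geq1-\eps$ and a constant $C$ such that $\mu(B_\rho(z))\leq C\rho^n$ for all $z\in A$ and $\rho>0$. Consider
\[
E_\theta=\{(z,z'):z\in A,\ d_s^2(z,z')<2n'\tau\theta^2/\eps\}.
\]
Then $\gamma_\theta(E_\theta)\geq1-2\eps$ and $(\mu\otimes\mu)(E_\theta)\leq C'\theta^n$. Restricting the relative entropy to $E_\theta$ and its complement gives, for small $\theta$,
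\[
n'\log\frac1{\sin\theta}\geq\I(\gamma_\theta)\geq(1-2\eps)\log\frac1{C'\theta^n}-\log2 .
\]
Letting $\theta\to0$ and then $\eps\to0$ shows that $n'\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
The coupling estimate in \eqref{old} is iii) with $\varrho=1$. Integrating a measurable family of couplings realizing \eqref{winf} against a coupling of $\mu$ and $\nu$ gives the transport estimates. The same couplings give $\lip_tP_{t,s}w\leq P_{t,s}\lip_sw$ for $w\in\Lip_b$, by dominated convergence as in \cite{kuwada}. The gradient estimates follow from (S1), density and Jensen's inequality.

A metric flow in the sense of \cite{bamler2} is a family of complete separable metric spaces with Markov kernels that satisfy the Chapman--Kolmogorov equation and the two Lipschitz estimates of Proposition \ref{free} a). It is called $H_n$-concentrated if \eqref{var} holds, which is Proposition \ref{sharp}.
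\end{proof}

\end{document}
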